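# WALL CROSSING FOR DOUBLE HURWITZ NUMBERS BY THE LEIBNIZ RULE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Double Hurwitz numbers are polynomial on the chambers of the resonance arrangement. Cavalieri, Johnson and Markwig ([CJM10]) expressed the change of polynomial across a wall, in every genus, as an alternating sum of products of three Hurwitz numbers. We give a short, elementary proof of their formula for all walls, including those where a ramification point passes from $0$ to $\infty$. Piecewise polynomiality, degree and parity are reproved along the way.

The only input from Hurwitz theory is the cut and join operator $F$. We write Hurwitz numbers as iterated derivatives of $e^{\beta F}$ and expand by the Leibniz rule. A single term of the expansion detects the wall, and that term is the formula.

## 1. Introduction

### 1.1. Statement of Results.

Double Hurwitz numbers enumerate branched covers of the sphere with two special fibers. Let $\mathbf{x}=(x_1,\dots,x_n)$ be a tuple of nonzero integers with sum zero. Consider the covers of $\mathbb{P}^1$ whose profile over $0$ is given by the positive entries of $\mathbf{x}$, whose profile over $\infty$ is given by the negative entries, and which have $r$ further simple branch points in fixed positions. The points over $0$ and $\infty$ are labeled, and a cover has weight $1/|\mathrm{Aut}|$. We write $H^{r\bullet}(\mathbf{x})$ for the weighted number of all such covers, and $H^r(\mathbf{x})$ for that of the connected ones. The genus of a connected cover satisfies $r=2g-2+n$.

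For $J\subset[n]=\{1,\dots,n\}$, let $\mathbf{x}_J$ be the subtuple indexed by $J$ and $x_J$ its sum. The *walls* are the hyperplanes
$$W_J=\{x_J=0\},\qquad \emptyset\neq J\subsetneq[n],$$
in the real vector space $\{\sum x_i=0\}$. Note that $W_K=W_J$ only for $K=J$ and $K=J^c$. The components of the complement of the walls are the *chambers*, and $\mathbf{x}$ is *nonresonant* if it lies in a chamber.

**Theorem 1.1** ([GJV05], [CJM10]). *For $r\geq 1$, the function $H^r(\mathbf{x})$ is a polynomial on each chamber.*

**Theorem 1.2** ([GJV05], [CJM10]). *For $r=2g-2+n\ge 1$, these polynomials have degree $4g-3+n$, and the degree of each of their monomials has the parity of $4g-3+n$.*

**Definition 1.3.** Suppose that $W_I$ is the only wall separating the chambers $\mathfrak{c}_1$ and $\mathfrak{c}_2$, and that $x_I>0$ on $\mathfrak{c}_2$. If $P_1^r$ and $P_2^r$ are the polynomials giving $H^r$ on $\mathfrak{c}_1$ and $\mathfrak{c}_2$, the *wall crossing* is $WC^r_I=P_2^r-P_1^r$.

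Throughout, $\mathbf{y}$ and $\mathbf{z}$ denote ordered tuples of positive integers. We write $\ell(\mathbf{y})$ for the length, $|\mathbf{y}|$ for the sum, and
$$w(\mathbf{y})=\frac{\prod y_i}{\ell(\mathbf{y})!}.$$
Our goal is the main theorem of Cavalieri, Johnson and Markwig.

**Theorem 1.4** ([CJM10, Theorem 1.5]). *For $r\geq1$ and every integer point $\mathbf{x}\in\mathfrak{c}_2$,*
$$
WC_I^r(\mathbf{x})=\sum_{\substack{s+t+u=r\\ |\mathbf{y}|=|\mathbf{z}|=x_I}}(-1)^t\binom{r}{s,t,u}\,w(\mathbf{y})\,w(\mathbf{z})\,H^s(\mathbf{x}_I,-\mathbf{y})\,H^{t\bullet}(\mathbf{y},-\mathbf{z})\,H^u(\mathbf{x}_{I^c},\mathbf{z}),\tag{1}
$$
*where $s,u\geq 1$ and $t\geq0$.*

This statement makes two conventions explicit.

The first is the side of the wall. In [CJM10] the formula is displayed with $\mathbf{y}$ and $\mathbf{z}$ negated, so that it is defined on $\mathfrak{c}_1$. Theorem 1.4 applied to $I^c$ shows that this expression equals $P_1^r-P_2^r$ there. The signs in (1) are those used in [CJM10, Example 4.1] and in [HL19, Theorem 3.6].

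The second is the range $s,u\geq 1$. This is automatic unless the wall is $x_i=0$, where it excludes the unstable number $H^0(d,-d)=1/d$. The exclusion is necessary. For $n=3$ the function $H^1$ is identically $1$, while the unstable term would add $1$ to the right side of (1).

### 1.2. Overview of Methods.

Let $F$ be the cut and join operator and $U=e^{\beta F}$. To each nonzero integer $k$ we attach a derivation $D_k$ of the algebra of operators. On every chamber, the generating function of the $H^r(\mathbf{x})$ is the vacuum expectation $\langle D_{x_1}\cdots D_{x_n}U\rangle$.

This derivative expands into products of *local* operators, whose coefficients are polynomials with no chamber structure. Each factor carries a set of indices, and these sets partition $[n]$. Commutators of local operators are again local. It follows that the expectation of a product can change polynomial at $W_I$ only if $I$ is a union of the sets carried by its factors.

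### 1.3. Wall Crossing.

Let $D_I=\prod_{i\in I}D_{x_i}$ and write $D_IU=T_IU$. Now apply the remaining derivations. If any of them falls on $T_I$, some factor carries indices from both $I$ and $I^c$, and the resulting term does not detect $W_I$. The only other term is
$$(D_IU)\,U^{-1}\,(D_{I^c}U).$$
Its three factors give the three Hurwitz numbers in (1), and the inverse gives the sign $(-1)^t$.

### 1.4. Connections with earlier work.

Piecewise polynomiality is due to Goulden, Jackson and Vakil ([GJV05]), and wall crossing in genus zero to Shadrin, Shapiro and Vainshtein ([SSV08]). The proof of (1) in [CJM10] works graph by graph. It computes the Gauss-Manin connection of a family of hyperplane arrangements through a poset of cuts, deduces a formula with arbitrarily many factors, and reduces that to (1) by an identity among cones. Later formulas of this shape, in [HL19] and [HK26], are proved by the same method.

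The closest argument to ours is Johnson's ([Joh15]), extended in [SSZ11] and [AKL25]. It starts from the characters of the symmetric group and the infinite wedge, and compares the runs of a commutation algorithm on the two sides of a wall. The outcome is a different formula, with two Hurwitz series and a ratio of hyperbolic sines, stated for the walls other than $x_i=0$. We borrow three ideas from this line of work: conjugating by $U$, commuting an operator toward the vacuum, and observing that the wall matters only when an operator of degree $\pm x_I$ appears. The new step is the Leibniz expansion (8). It isolates the wall crossing directly in the form (1), with no need to follow the algorithm. We also need neither characters nor the infinite wedge.

Several other ingredients have known sources. The relation between bosonic operators and the graphs of [CJM10] is explained in [CJMR16]. Closure of operators with polynomial coefficients under commutators appears in work of Buryak and Rossi on quantum integrable systems ([BR16]), which Blot connected with one part double Hurwitz numbers ([Blo20]). It rests on Lemma 2.6, which is Ehrhart reciprocity for a simplex (compare [CJM10, Remark 3.11]). Finally, we were guided by scattering theory: Lemma 2.3 imitates the reduction formula of [LSZ55], and Proposition 4.1 imitates the discontinuity formula at a normal threshold ([ELOP66]; see [NO19] for the resonance arrangement in that subject). Our proofs do not rely on results from these works.

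### 1.5. Organization.

Section 2 introduces the derivations $D_k$ and local operators. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.4. Section 3.3, on degree and parity, is not needed for the wall crossing.

## 2. Cut and Join and Local Operators

We express Hurwitz numbers through derivations in 2.1. An example in 2.2 suggests that commutators have no chamber structure, and we prove this in 2.3.

### 2.1. Hurwitz numbers and derivations.

Our operators act on $\mathbb{Q}[p_1,p_2,\dots]$, graded by $\deg p_k=k$. The *expectation* $\langle X\rangle$ of an operator $X$ is the constant term of the polynomial $X1$. For $k>0$ put
$$a_k=\frac{\partial}{\partial p_k},\qquad a_{-k}=\frac{p_k}{k},$$
and write $a_{\pm\mathbf{y}}=\prod a_{\pm y_i}$. The cut and join operator ([Gou94]) is
$$F=\frac12\sum_{i,j>0}\left((i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}+ij\,p_{i+j}\frac{\partial^2}{\partial p_i\,\partial p_j}\right).$$
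It preserves degree, and $F1=0$.

Let $p(\sigma)$ be the monomial recording the cycle lengths of a permutation $\sigma$. A transposition either cuts one cycle or joins two, and counting the possibilities gives $Fp(\sigma)=\sum_\tau p(\tau\sigma)$, summed over transpositions. Describing covers by their monodromy then yields the classical formula
$$H^{r\bullet}(\mathbf{y},-\mathbf{z})=\langle a_{\mathbf{y}}F^ra_{-\mathbf{z}}\rangle.\tag{2}$$
Indeed, fix $\sigma$ with labeled cycles of lengths $\mathbf{z}$. The right side counts sequences of transpositions $\tau_1,\dots,\tau_r$ together with a labeling of the cycles of $\tau_r\cdots\tau_1\sigma$ by $\mathbf{y}$. The count is divided by $\prod z_j$, the order of the automorphism group of the labeled permutation $\sigma$.

**Definition 2.1.** For $k>0$ set
$$D_kX=[a_k,X],\qquad D_{-k}X=[X,a_{-k}].$$
These are derivations. They commute with each other, because every $[a_k,a_l]$ is a scalar. For a tuple $\mathbf{k}$ of nonzero integers let $D_{\mathbf{k}}=\prod D_{k_i}$. The *symbol* of $X$ is the function
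$$\langle X;\mathbf{k}\rangle=\langle D_{\mathbf{k}}X\rangle .$$

If $X$ lowers degree by $e\in\mathbb{Z}$, then $D_kX$ lowers it by $e+k$. Hence $\langle X;\mathbf{k}\rangle=0$ unless $e+\sum k_i=0$. Moreover $\langle Za_k\rangle=\langle a_{-k}Z\rangle=0$ for $k>0$ and every operator $Z$, so
$$\langle X;\mathbf{y}\rangle=\langle a_{\mathbf{y}}X\rangle,\qquad \langle X;-\mathbf{y}\rangle=\langle Xa_{-\mathbf{y}}\rangle.\tag{3}$$

**Lemma 2.2.** *For any operators $X$ and $Y$,*
$$\langle XY\rangle=\sum_{\mathbf{y}}w(\mathbf{y})\,\langle X;-\mathbf{y}\rangle\,\langle Y;\mathbf{y}\rangle,$$
*where the sum includes the empty tuple.*

*Proof.* Taylor's formula for the polynomial $Y1$ reads $Y1=\sum_{\mathbf{y}}w(\mathbf{y})\langle a_{\mathbf{y}}Y\rangle\,a_{-\mathbf{y}}1$. Apply $X$, take the constant term, and use (3). $\square$

**Lemma 2.3.** *If $r\geq1$ and $\mathbf{x}$ is a nonresonant tuple of any length $n\ge2$, then $H^r(\mathbf{x})=\langle F^r;\mathbf{x}\rangle$.*

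*Proof.* Reorder so that $\mathbf{x}=(\mathbf{y},-\mathbf{z})$. By (3), $\langle F^r;\mathbf{x}\rangle=\langle a_{\mathbf{y}}\,D_{-\mathbf{z}}F^r\rangle$. Expanding the commutators gives the right side of (2), plus terms in which some $a_{-z_j}$ stands to the left of $F^r$.

These extra terms vanish. If $n>2$, nonresonance gives $z_j\neq y_i$ for all $i$, so $a_{-z_j}$ commutes to the far left. If $n=2$, the only extra term ends in $F^r$, which kills $1$.

Finally, the entries of $\mathbf{x}$ on any component of a cover sum to zero. So all covers are connected, and $H^{r\bullet}(\mathbf{x})=H^r(\mathbf{x})$. $\square$

### 2.2. A motivating example.

**Example 2.4.** For $k>0$, the derivations $D_k$ and $D_{-k}$ act on the expression for $F$ as formal derivatives with respect to $p_k$ and $k\,\partial/\partial p_k$. Therefore
$$\langle F;\mathbf{k}\rangle=\begin{cases}1&\text{if $\mathbf{k}$ is a triple with sum zero,}\\0&\text{otherwise.}\end{cases}\tag{4}$$
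Lemma 2.2 now gives
$$\langle (D_dF)(D_{-d}F)\rangle=\sum_{y_1+y_2=d}\frac{y_1y_2}{2}.$$
This is $(d^3-d)/12$ for $d>0$ and $0$ for $d<0$, so it is only piecewise polynomial. The expectation of the commutator $[D_dF,D_{-d}F]$, however, is $(d^3-d)/12$ for both signs of $d$.

### 2.3. Local operators: formalities.

Fix $n$. From now on operators may depend on $\mathbf{x}$, which ranges over all $n$-tuples of nonzero integers with sum zero.

**Definition 2.5.** Let $J\subset[n]$. An operator $X$ depending on $\mathbf{x}$ is *local with support $J$* if it lowers degree by $x_J$ and there are polynomials $f_0,f_1,\dots$, all but finitely many of them zero, such that
$$\langle X;\mathbf{k}\rangle=f_l(\mathbf{x},\mathbf{k})$$
for all $\mathbf{x}$ and all $\mathbf{k}\in(\mathbb{Z}\setminus\{0\})^l$ with $x_J+\sum k_i=0$. The support is regarded as part of the data.

The same polynomial $f_l$ must serve for all signs of the entries and of their partial sums. The following lemma generalizes the cancellation in Example 2.4.

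**Lemma 2.6.** *Let $\varphi$ be a polynomial in $j\geq1$ variables. With $\mathbf{y}$ ranging over tuples of length $j$, the function*
$$\Phi(q)=\sum_{|\mathbf{y}|=q}w(\mathbf{y})\,\varphi(\mathbf{y})-\sum_{|\mathbf{y}|=-q}w(\mathbf{y})\,\varphi(-\mathbf{y})$$
*is given by a single polynomial for all $q\in\mathbb{Z}$.*

*Proof.* By linearity, take $\varphi=\prod y_i^{e_i}$. The function $\zeta/(1-\zeta)^2$ expands as $\sum_{y>0}y\zeta^{y}$ at $0$ and as $\sum_{y>0}y\zeta^{-y}$ at $\infty$. So
$$R(\zeta)=\frac1{j!}\prod_{i=1}^j\left[\Big(\zeta\frac{d}{d\zeta}\Big)^{e_i}\frac{\zeta}{(1-\zeta)^2}\right]$$
expands as $\sum w(\mathbf{y})\varphi(\mathbf{y})\zeta^{|\mathbf{y}|}$ at $0$ and as $\sum w(\mathbf{y})\varphi(-\mathbf{y})\zeta^{-|\mathbf{y}|}$ at $\infty$. Thus $\Phi(q)$ is the sum of the residues of $R(\zeta)\zeta^{-q-1}d\zeta$ at $0$ and $\infty$. The only other pole is at $1$, so
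$$\Phi(q)=-\sum_{m\geq0}\binom{-q-1}{m}\operatorname*{Res}_{\zeta=1}\,(\zeta-1)^mR(\zeta)\,d\zeta .$$
This is a finite sum of polynomials in $q$. $\square$

**Lemma 2.7.** *Let $X$ and $Y$ be local with disjoint supports $J$ and $K$.*

(a) *$F$ is local with empty support.*

(b) *For $i\notin J$, the operator $D_{x_i}X$ is local with support $J\cup\{i\}$.*

(c) *The commutator $[X,Y]$ is local with support $J\cup K$.*

*Proof.* The degrees are as required in each case. Part (a) is Equation (4), and (b) follows from $\langle D_{x_i}X;\mathbf{k}\rangle=\langle X;x_i,\mathbf{k}\rangle$.

For (c), let $\mathbf{k}$ have length $l$ and satisfy $x_J+x_K+\sum k_i=0$. By the Leibniz rule and Lemma 2.2,
$$\langle[X,Y];\mathbf{k}\rangle=\sum_{S\subset[l]}\sum_{\mathbf{y}}w(\mathbf{y})\Big(\langle X;\mathbf{k}_S,-\mathbf{y}\rangle\langle Y;\mathbf{k}_{S^c},\mathbf{y}\rangle-\langle X;\mathbf{k}_S,\mathbf{y}\rangle\langle Y;\mathbf{k}_{S^c},-\mathbf{y}\rangle\Big).$$
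For empty $\mathbf{y}$ the two products cancel.

Fix $S$ and a length $j\geq1$ for $\mathbf{y}$, and put $q=x_J+\sum_{i\in S}k_i$. The first product vanishes unless $|\mathbf{y}|=q$, and the second unless $|\mathbf{y}|=-q$. In each of these cases both factors of the product are given by the polynomials of Definition 2.5, say $f$ for $X$ and $h$ for $Y$. The contribution of $(S,j)$ is therefore $\Phi(q)$ for
$$\varphi(\mathbf{y})=f(\mathbf{x},\mathbf{k}_S,-\mathbf{y})\,h(\mathbf{x},\mathbf{k}_{S^c},\mathbf{y}).$$
The coefficients of $\varphi$ are polynomials in $(\mathbf{x},\mathbf{k})$, so this contribution is a polynomial in $(\mathbf{x},\mathbf{k})$ by Lemma 2.6. Only finitely many $l$ and $j$ contribute, since the symbols of $X$ and $Y$ vanish on long tuples. $\square$

## 3. Piecewise Polynomiality

We expand Hurwitz numbers into products of local operators (Section 3.1), locate the walls of such a product (Section 3.2), and keep track of degrees (Section 3.3).

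Let $\beta$ be a formal variable and $U=e^{\beta F}$, so that $U1=1$. A power series in $\beta$ is called local, or polynomial, if each of its coefficients is. We abbreviate $D_{\mathbf{x}_J}$ to $D_J$.

### 3.1. Words.

**Definition 3.1.** A *word on $J$* is a product $X_1\cdots X_m$ of local operators whose supports are nonempty and partition $J$. These supports are the *blocks* of the word. The word on the empty set is $1$.

The Leibniz rule and Lemma 2.7(b) give the following.

$(\ast)$ *For $i\notin J$, the derivation $D_{x_i}$ takes a word on $J$ to a sum of words on $J\cup\{i\}$. In each of them, $i$ has been added to one of the existing blocks.*

**Lemma 3.2.** *The operator $T_J=(D_JU)U^{-1}$ is a finite sum of words on $J$.*

*Proof.* We have $T_\emptyset=1$. Conjugation by $U$ is $e^{\beta\,\mathrm{ad}_F}$, so with $\pm$ denoting the sign of $x_i$,
$$T_{\{i\}}=\pm\left(a_{x_i}-Ua_{x_i}U^{-1}\right)=\sum_{m\geq1}\frac{\beta^m}{m!}\,\mathrm{ad}_F^{\,m-1}(D_{x_i}F).\tag{5}$$
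By Lemma 2.7 this is local with support $\{i\}$. For $i\notin J$, applying $D_{x_i}$ to $D_JU=T_JU$ gives
$$T_{J\cup\{i\}}=D_{x_i}T_J+T_JT_{\{i\}}.$$
The lemma follows from $(\ast)$ by induction. $\square$

By Lemma 2.3, for nonresonant $\mathbf{x}$ we have
$$\sum_{r\geq1}H^r(\mathbf{x})\frac{\beta^r}{r!}=\langle D_{[n]}U\rangle=\langle T_{[n]}\rangle.\tag{6}$$

### 3.2. Walls.

The *walls of a word* on $[n]$ are the walls $W_J$ for which $J$ is a union of its blocks.

**Lemma 3.3.** *The expectation of a word on $[n]$ is polynomial on each component of the complement of the walls of that word.*

*Proof.* Let the word be $X_1\cdots X_m$, with blocks $J_1,\dots,J_m$. We use induction on $m$. For $m=1$ the expectation is the polynomial $f_0(\mathbf{x})$ of Definition 2.5.

For $m>1$, fix a component. On it the sums $x_{J_1},\dots,x_{J_m}$ have constant nonzero signs and add up to zero, so some $x_{J_i}$ is positive throughout. Then $X_i$ strictly lowers degree, and $X_i1=0$. Commuting $X_i$ to the right gives
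$$\langle X_1\cdots X_m\rangle=\sum_{j>i}\big\langle X_1\cdots X_{i-1}X_{i+1}\cdots X_{j-1}\,[X_i,X_j]\,X_{j+1}\cdots X_m\big\rangle.$$
By Lemma 2.7(c), each term is the expectation of a shorter word in which two blocks have been merged. The walls of that word are among the walls of the original word. By induction, each term is polynomial on our component. $\square$

Theorem 1.1 follows from Equation (6) and Lemmas 3.2 and 3.3.

### 3.3. Degree and parity.

*Proof of Theorem 1.2.* Say that a polynomial has *type $e$* if all its monomials have degree in $\{e,e-2,e-4,\dots\}$. In Lemma 2.6, let $\varphi$ be a monomial of degree $e$. Then $R$ has a pole of order $e+2j$ at $1$, and $\Phi(-q)=(-1)^{e+1}\Phi(q)$. So $\Phi$ has type $e+2j-1$.

Consider the following condition on a local series with support $J$: for the coefficient of $\beta^r$, the polynomial $f_l$ can be chosen of type $2r+1-l-\#J$. It holds for $\beta F$ and is preserved by Lemma 2.7(b). It is also preserved by Lemma 2.7(c). There, in order $\beta^r$, the polynomial $\varphi$ has type $2r+2-l-2j-\#(J\cup K)$ in all its variables, and passing to $\Phi(q)$ adds $2j-1$.

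Every local operator used in computing (6) is built from $\beta F$ by these two operations and linear combinations. On a chamber, $H^r$ is a sum of polynomials $f_0$ of such operators with support $[n]$. So it has type $2r+1-n=4g-3+n$.

To see that this degree is attained, scale $\mathbf{x}=(\mathbf{y},-\mathbf{z})$ by a large integer $N$ in (2). All terms there are nonnegative. Keep those that join the parts of $N\mathbf{z}$ into one, then cut and rejoin this part $g$ times, and finally cut it into the parts of $N\mathbf{y}$. Up to positive constants, each initial join contributes $N^2$, each cut and rejoin $N^4$ after summing over the cuts, and each final cut $N$. The operator $a_{-N\mathbf{z}}$ contributes $N^{-\ell(\mathbf{z})}$. The product is $N^{4g-3+n}$. $\square$

## 4. Wall Crossing: Proof of Theorem 1.4

Fix $I$, $\mathfrak{c}_1$ and $\mathfrak{c}_2$ as in Definition 1.3. We first compute the wall crossing as one expectation, and then expand it in Hurwitz numbers.

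### 4.1. The left hand side.

**Proposition 4.1.** *For $\mathbf{x}\in\mathfrak{c}_2$,*
$$\sum_{r\geq1}WC^r_I(\mathbf{x})\frac{\beta^r}{r!}=\big\langle (D_IU)\,U^{-1}\,(D_{I^c}U)\big\rangle.\tag{7}$$

*Proof.* Apply $D_{I^c}$ to $D_IU=T_IU$ and multiply on the right by $U^{-1}$. The Leibniz rule gives
$$T_{[n]}-T_IT_{I^c}=\sum_{\emptyset\neq K\subset I^c}(D_KT_I)\,T_{I^c\setminus K}.\tag{8}$$
By Lemma 3.2 and $(\ast)$, the right side is a sum of words on $[n]$, each with a block that meets both $I$ and $I^c$. Neither $I$ nor $I^c$ is a union of blocks of such a word, so none of its walls separates $\mathfrak{c}_1$ from $\mathfrak{c}_2$. By Lemma 3.3, the function
$$\langle T_{[n]}\rangle-\langle T_IT_{I^c}\rangle$$
is given by the same polynomial series on both chambers.

On $\mathfrak{c}_1$ the operator $T_{I^c}$ lowers degree by $x_{I^c}>0$, so $\langle T_IT_{I^c}\rangle=0$. By (6), the common series is therefore $\sum P_1^r\beta^r/r!$. On $\mathfrak{c}_2$, again by (6), we conclude that
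$$\langle T_IT_{I^c}\rangle=\sum_{r\ge1}\big(P_2^r(\mathbf{x})-P_1^r(\mathbf{x})\big)\frac{\beta^r}{r!}.$$
Since $U^{-1}1=1$, this is (7). $\square$

### 4.2. The right hand side.

The outer factors in (1) count connected covers because of the following observation (compare [CJM10, Remark 6.15]).

**Lemma 4.2.** *If $\mathbf{x}\in\mathfrak{c}_2$ and $|\mathbf{y}|=|\mathbf{z}|=x_I$, then $(\mathbf{x}_I,-\mathbf{y})$ and $(\mathbf{x}_{I^c},\mathbf{z})$ are nonresonant.*

*Proof.* Suppose that $(\mathbf{x}_I,-\mathbf{y})$ splits into two nonempty subtuples of sum zero. The entries of $-\mathbf{y}$ are negative, so this splits $I$ into nonempty sets $K$ and $K'$ with $x_K,x_{K'}\geq0$. Both sums are then positive on $\mathfrak{c}_2$. As $W_K$ and $W_{K'}$ differ from $W_I$, both are positive on $\mathfrak{c}_1$ as well. This contradicts $x_K+x_{K'}=x_I<0$ on $\mathfrak{c}_1$. The same argument with signs reversed applies to $(\mathbf{x}_{I^c},\mathbf{z})$. $\square$

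*Proof of Theorem 1.4.* Apply Lemma 2.2 on each side of $U^{-1}$ and use (3). The right side of (7) becomes
$$\sum_{\mathbf{y},\mathbf{z}}w(\mathbf{y})\,w(\mathbf{z})\;\langle U;\mathbf{x}_I,-\mathbf{y}\rangle\;\langle a_{\mathbf{y}}U^{-1}a_{-\mathbf{z}}\rangle\;\langle U;\mathbf{x}_{I^c},\mathbf{z}\rangle .$$
By degree, only tuples with $|\mathbf{y}|=|\mathbf{z}|=x_I$ contribute. Taking the coefficient of $\beta^r/r!$ gives
$$WC_I^r(\mathbf{x})=\sum_{\substack{s+t+u=r\\|\mathbf{y}|=|\mathbf{z}|=x_I}}(-1)^t\binom{r}{s,t,u}w(\mathbf{y})\,w(\mathbf{z})\,\langle F^s;\mathbf{x}_I,-\mathbf{y}\rangle\,\langle a_{\mathbf{y}}F^ta_{-\mathbf{z}}\rangle\,\langle F^u;\mathbf{x}_{I^c},\mathbf{z}\rangle .$$
The terms with $s=0$ or $u=0$ vanish, because derivations kill the identity operator. In the remaining terms, the outer factors are $H^s(\mathbf{x}_I,-\mathbf{y})$ and $H^u(\mathbf{x}_{I^c},\mathbf{z})$ by Lemmas 4.2 and 2.3. The middle factor is $H^{t\bullet}(\mathbf{y},-\mathbf{z})$ by (2). This is (1). $\square$

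**Example 4.3.** Take $n=r=3$, so that $g=1$, and cross the wall $x_1=0$ with $x_2>0>x_3$. The formula for one part double Hurwitz numbers in [GJV05] gives
$$P_2^3=\tfrac14\,x_3^2\,(x_1^2+x_2^2-1),\qquad P_1^3=\tfrac14\,x_2^2\,(x_1^2+x_3^2-1).$$
At $\mathbf{x}=(2,b,-b-2)$ the difference is $3b+3$. The nonzero terms of (1) are listed below, and they also add up to $3b+3$.

| $(s,t,u)$ | $\mathbf{y}$ | $\mathbf{z}$ | contribution |
|---|---|---|---|
| $(1,0,2)$ | $(1,1)$ | $(1,1)$ | $3(b+2)$ |
| $(2,0,1)$ | $(2)$ | $(2)$ | $3$ |
| $(1,1,1)$ | $(1,1)$ | $(2)$ | $-6$ |
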